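\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Harmonic maps and martingales for non-local Dirichlet forms without a priori energy assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a Borel map into an arbitrary submanifold of Euclidean space sends a symmetric Hunt process to a martingale if and only if it solves the harmonic map equation locally in the fine topology. No finite energy, boundedness or integrability is assumed. For bounded maps we find the moment condition on the martingale under which the map is weakly harmonic in the usual sense. We then determine the compact sets of values for which this condition is automatic for every regular Dirichlet form: they are the sets carrying a strictly monotone tangent vector field. On a sphere, these are exactly the compact subsets of open hemispheres.
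\end{abstract}

\noindent{\bf MSC2020 Subject Classifications:} 60J46, 58E20, 31C25

\section{Introduction}
A map into a submanifold $M$ of $\R^d$ is harmonic when its Laplacian is normal to $M$. For smooth maps, It\^o's formula turns this equation into the statement that the image of Brownian motion is a martingale on $M$. Picard \cite{Pic01} extended this description to weak solutions of finite energy for strongly local Dirichlet forms.

The same question arises for non-local energies, whose best known critical points are the fractional harmonic maps of Da Lio and Rivi\`ere \cite{DR} (see also \cite{MPS}). Using the martingales with jumps of \cite{Pic91,Oka23}, Okazaki \cite{Oka24} treated general regular Dirichlet forms. A map is called quasi-harmonic if it sends the associated Hunt process to a martingale on $M$. Theorem 1.1 of \cite{Oka24} states that for compact $M$ this is equivalent to weak harmonicity, provided that the map is known beforehand to lie in the local Dirichlet space $\cF^D_{loc}$. For non-compact $M$ the map must also be locally bounded and satisfy two tail conditions, called (A) and (B) there. The recent formulation in \cite[Theorem 1.5]{Oka26} keeps these hypotheses.

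More is known for real-valued functions. Chen \cite{Chen} showed that a bounded function which sends the process to a martingale lies automatically in $\cF^D_{loc}$. Kuwae, Lei and Marini \cite{KLM} removed local boundedness from the stochastic characterization of subharmonic functions of locally finite energy. Remark 3.9 of \cite{Oka24} observes that Chen's result fails for the map $z/|z|$ of the plane, and leaves open what should replace it for maps. In this paper we give a characterization with no hypothesis on the map, and we answer that question.

Our setting is as follows. Let $(\cE,\cF)$ be a regular Dirichlet form on $L^2(E;m)$, where $E$ is a locally compact separable metric space and $m$ is a Radon measure of full support. Let $Z$ be the associated Hunt process and $D\subset E$ an open set. Let $M\subset\R^d$ be a smooth embedded submanifold of positive dimension without boundary, not necessarily closed. We say that $u\colon E\to M$ solves the Euler--Lagrange equation on a quasi-open set $G$ if $u$ agrees q.e.\ on $G$ with an element of $\cF(\R^d)$ and
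\begin{equation}\label{EL}
\cE(u,\psi)=0
\end{equation}
for all bounded $\psi\in\cF(\R^d)$ which vanish off $G$ and are tangent to $M$ along $u$. The map is \emph{weakly harmonic} on $D$ if this holds for every open $G\Subset D$. It is \emph{finely weakly harmonic} on $D$ if this holds for countably many quasi-open sets $G\subset D$ which cover $D$ up to a polar set. Full definitions are given in Section \ref{sec3}.

\begin{thm}\label{main}
A Borel map $u\colon E\to M$ is quasi-harmonic on $D$ if and only if it is finely weakly harmonic on $D$. In that case \eqref{EL} holds whenever it makes sense: for every quasi-open $G\subset D$ on which $u$ agrees q.e.\ with an element of $\cF(\R^d)$, and every tangent field $\psi\in\cF^G(\R^d)$ for which $\cE(u,\psi)$ converges absolutely.
\end{thm}

For maps in $\cF^D_{loc}$ this contains the results of \cite{Oka24,Oka26}. Local boundedness and (B) disappear, and only the tangential part of (A) is needed (Corollary \ref{classical}).

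The next theorem gives the counterpart for maps of the uniform integrability in \cite{Chen}. Put $X=u(Z)$, and let $[X,X]$ be its quadratic variation in $\R^d$. Let $S_{00}(D_1)$ be the set of finite measures on $D_1$ which charge no polar set and whose $1$-potential for the part process on $D_1$ is bounded q.e.

\begin{thm}\label{moment}
Let $u\colon E\to M$ be a bounded Borel map; for instance, let $M$ be compact. Then $u$ is weakly harmonic on $D$ if and only if it is quasi-harmonic on $D$ and
\begin{equation}\label{H2}
\Ex_\nu\Big[\int_{(0,\tau_{D_1}]}e^{-t}\,d[X,X]_t\Big]<\infty\quad\text{for all open }D_1\Subset D\text{ and all }\nu\in S_{00}(D_1).
\end{equation}
\end{thm}

For Brownian motion and stable processes, \eqref{H2} reduces to the integrability of $[X,X]$ at the exit times from balls (Corollary \ref{stable}). Moments of order less than one are not enough (Example \ref{sharp}).

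Finally we determine when \eqref{H2} can be dropped. Call a non-empty compact set $K\subset M$ \emph{monotone} if there is a smooth vector field $V$ on $M$ such that
\begin{equation}\label{mono}
\la V(x)-V(y),x-y\ra\ge|x-y|^2\quad\text{for all $x,y$ in a neighborhood of $K$ in $M$.}
\end{equation}

\begin{thm}\label{dich}
For a non-empty compact set $K\subset M$ the following are equivalent.
\begin{itemize}
\item[(i)] $K$ is monotone.
\item[(ii)] For every regular Dirichlet form and every open set $D$, every Borel map $u\colon E\to K$ which is quasi-harmonic on $D$ belongs to $\cF^D_{loc}(\R^d)$ and is weakly harmonic on $D$.
\item[(iii)] There is a constant $C$, depending only on $K$ and $M$, such that for all forms, sets and maps as in (ii) and all $\varphi\in\cF^D$, we have $\varphi u\in\cF^D(\R^d)$ and $\cE(\varphi u,\varphi u)\le C\,\cE(\varphi,\varphi)$.
\item[(iv)] For every irreducible recurrent regular Dirichlet form, every map $u\colon E\to K$ which is weakly harmonic on $E$ is constant q.e.
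\end{itemize}
\end{thm}

A compact manifold is never monotone as a subset of itself. So the word ``finely'' cannot be deleted from Theorem \ref{main} for any compact target. A compact subset of a sphere is monotone exactly when it lies in an open hemisphere (Corollary \ref{geom}). Theorem \ref{dich} concerns all Dirichlet forms at once; for one fixed form, (ii) may hold for more sets $K$.

Several ingredients come from earlier work. Localization in the fine topology goes back to Fuglede \cite{Fug}, and for Dirichlet forms see \cite{Kuw}. The link between semimartingales and excessive functions is due to \c{C}inlar, Jacod, Protter and Sharpe \cite{CJPS}. Lemma \ref{drift}(ii) is a version, for quasi-open sets, of Fukushima's criterion (see \cite[Section 5.4]{FOT}). Energy estimates and Liouville theorems for maps with small image are classical in the local case \cite{HKW,HJW,Ken,JXY}. Our proof that monotonicity is necessary starts from a Hahn--Banach alternative in the spirit of Sullivan \cite{Sul}. Unlike \cite{Oka24}, we do not use stochastic integrals along additive functionals of zero energy.

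The paper is organized as follows. Section \ref{sec2} collects facts on symmetric Markov processes and proves two lemmas on quasi-open sets. Theorem \ref{main} is proved in Section \ref{sec3}, Theorem \ref{moment} in Section \ref{sec4}, and Theorem \ref{dich} in Section \ref{sec5}.

We write $D_1\Subset D$ if $D_1$ is open with compact closure contained in $D$. For $x\in M$, $\Pi_x$ and $\Pi_x^\perp$ are the orthogonal projections onto $T_xM$ and onto its orthogonal complement. The subscript $b$ means ``bounded'', and $Y^\tau$ is the process $Y$ stopped at $\tau$. For vector-valued functions, $\cE(f,g)$ and $\mu^c_{\la f,g\ra}$ are summed over the components. We put $\cE(f)=\cE(f,f)$.

\section{Preliminaries on Markov processes}\label{sec2}
Our general references are \cite{CF,FOT}. Functions vanish at the cemetery $\Delta$, and elements of $\cF$ are represented by Borel quasi-continuous versions. Statements on paths and martingales are meant under $\Prob_z$ for q.e.\ $z$. We discard properly exceptional sets without comment; in particular, quasi-open sets are taken to be Borel and finely open. A \emph{cover} of a quasi-open set $G$ is a countable family of quasi-open subsets of $G$ whose union is $G$ up to a polar set.

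Let $(N,H)$ be a L\'evy system of $Z$, and put $J(dzdw)=N(z,dw)\mu_H(dz)$ on $E\times E_\Delta$. This measure is symmetric on $E\times E$, and $k(dz)=J(dz\times\{\Delta\})$ is the killing measure. The Beurling--Deny formula reads
\begin{equation}\label{BD}
\cE(f,g)=\frac12\mu^c_{\la f,g\ra}(E)+\frac12\int_{E\times E}\la f(z)-f(w),g(z)-g(w)\ra\,J(dzdw)+\int_E\la f,g\ra\,dk.
\end{equation}
The energy measure is
\begin{equation}\label{enmeas}
\mu_{\la f\ra}(dz)=\mu^c_{\la f\ra}(dz)+\int_{w\in E_\Delta}|f(z)-f(w)|^2\,J(dzdw),
\end{equation}
so that $\cE(f)\le\mu_{\la f\ra}(E)\le2\cE(f)$. For a quasi-open set $G$ let $\tau_G=\inf\{t\ge0\mid Z_t\notin G\}$, let $Z^G$ be the part process, and let $\cF^G=\{f\in\cF\mid f=0\text{ q.e.\ off }G\}$. Put
\[
R^Gh(z)=\Ex_z\Big[\int_0^{\tau_G}e^{-t}h(Z_t)\,dt\Big],\qquad Q^Gf(z)=\Ex_z\big[e^{-\tau_G}f(Z_{\tau_G})\big],\qquad\rho_G=R^G1.
\]
We use the following known facts.

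\begin{description}
\item[(P1)] Lipschitz maps vanishing at the origin operate on $\cF$, and $\cF_b$ is an algebra. The measures $\mu^c$ obey the Leibniz and chain rules, and $\mu^c_{\la f\ra}(\{f=0\})=0$. For $f,\psi\in\cF_b$ we have $\int\psi\,d\mu_{\la f\ra}=2\cE(f,\psi f)-\cE(f^2,\psi)$. See \cite[Section 4.3]{CF} and \cite[Section 3.2]{FOT}.

\item[(P2)] A real function is quasi-continuous if and only if it is finely continuous q.e. If $f\in\cF$, or if $f$ is quasi-continuous with compact support, then $f(Z_t)$ is c\`adl\`ag with left limits $f(Z_{t-})$. See \cite[Sections 4.2 and 4.6]{FOT}.

\item[(P3)] The Dirichlet form of $Z^G$ is $(\cE,\cF^G)$. For $f\in\cF$, the $\cE_1$-orthogonal projection of $f$ onto $\cF^G$ is $f-Q^Gf$. If $m(G)<\infty$, then $\rho_G\in\cF_b^G$, $G=\{\rho_G>0\}$, and $h\wedge n\rho_G\in\cF^G$ for every $1$-excessive function $h$ of $Z^G$. See \cite[Sections 3.2 and 3.3]{CF} and \cite[Lemma 2.3.2]{FOT}.

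\item[(P4)] Positive continuous additive functionals (PCAF's) of $Z^G$ correspond to smooth measures on $G$, compatibly with restriction to smaller quasi-open sets. We write $A^\nu$ for the functional of $\nu$ and $R^G\nu(z)=\Ex_z[\int_0^{\tau_G}e^{-t}dA^\nu_t]$. For smooth $\nu,\nu'$ we have $\int R^G\nu\,d\nu'=\int R^G\nu'\,d\nu$. Every smooth measure on $G$ is finite on each member of some cover of $G$. See \cite[Section 4.1]{CF} and \cite[Section 5.1]{FOT}.

\item[(P5)] Let $Y$ be a right process and $f$ a bounded function such that $f(Y)$ is a semimartingale for every starting point. Then the predictable part of finite variation in the canonical decomposition of $f(Y)$ can be chosen to be an additive functional of $Y$, the same for all starting points. See \cite[Theorem 3.18]{CJPS}.
\end{description}

Let $G$ be relatively compact and quasi-open, and let $\nu$ be a finite signed measure on $G$ which charges no polar set. We say that a bounded Borel function $f$ \emph{has drift $\nu$ on $G$} if $f(Z_{t\wedge\tau_G})-A^\nu_{t\wedge\tau_G}$ is a local martingale. For vector-valued functions this is understood componentwise.

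\begin{lem}\label{drift}
Let $G$ and $\nu$ be as above.
\begin{itemize}
\item[(i)] If $f$ has drift $\nu$ on $G$, then $f$ agrees q.e.\ with an element of $\cF$ on each member of some cover of $G$.
\item[(ii)] A function $f\in\cF_b$ has drift $\nu$ on $G$ if and only if $\cE(f,\psi)=-\int\psi\,d\nu$ for all $\psi\in\cF^G_b$.
\end{itemize}
\end{lem}
\begin{proof}
We omit the index $G$. In both parts $f(Z_{t\wedge\tau})$ is c\`adl\`ag. By integration by parts, $f$ has drift $\nu$ if and only if
\[
Y_t=e^{-(t\wedge\tau)}f(Z_{t\wedge\tau})+\int_0^{t\wedge\tau}e^{-s}\big(f(Z_s)\,ds-dA^\nu_s\big)
\]
is a local martingale. By (P4), $\int_GR|\nu|\,dm\le|\nu|(G)$. Hence $R|\nu|<\infty$ q.e., and $\sup_t|Y_t|$ is integrable. By the Markov property, $f$ therefore has drift $\nu$ if and only if
\begin{equation}\label{rep}
f=Qf+Rf-R\nu\quad\text{q.e.\ on }G.
\end{equation}

The right-hand side of \eqref{rep} is a linear combination of finitely many q.e.\ finite $1$-excessive functions $h_i$ of $Z^G$. The sets $\{\sum_ih_i<n\rho\}$ form a cover of $G$. On the $n$-th set each $h_i$ equals $h_i\wedge n\rho\in\cF$. This proves (i).

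Let $f\in\cF_b$, and let $h$ be bounded and vanish off $G$. By (P3) and (P4),
\[
(f-Qf-Rf,h)_{L^2}=\cE_1(f,Rh)-(f,Rh)_{L^2}=\cE(f,Rh),\qquad(R\nu,h)_{L^2}=\int Rh\,d\nu.
\]
Both sides of \eqref{rep} are finely continuous q.e.\ on $G$. So \eqref{rep} is equivalent to the identity in (ii) for all $\psi$ of the form $Rh$. Now let $\psi\in\cF^G_b$, and let $R_\beta$ be the resolvent of $Z^G$. The functions $\beta R_\beta\psi$ are of this form and uniformly bounded. As $\beta\to\infty$ they converge to $\psi$ in $\cF$ and q.e. This proves (ii).
\end{proof}

\begin{lem}\label{exhaust}
Let $\{U_n\}$ be an increasing cover of $D$ by relatively compact sets.
\begin{itemize}
\item[(i)] If $D_1\Subset D$, then almost surely, for each $t<\infty$, we have $\tau_{U_n}\ge t\wedge\tau_{D_1}$ for all large $n$.
\item[(ii)] Let $G\subset D$ be quasi-open and $\psi\in\cF^G(\R^l)$. There are Borel functions $c_j\colon E\to[0,1]$ such that each $\psi_j=c_j\psi$ belongs to $\cF_b^{G\cap U_n}(\R^l)$ for some $n$, the sequence $\psi_j$ converges to $\psi$ in $L^2$, q.e.\ and weakly in $\cF$, and $\limsup_j\cE(\psi_j)\le4\cE(\psi)$.
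\end{itemize}
\end{lem}
\begin{proof}
Let $T_n=\tau_{U_n}$ and $T=\lim T_n$. On $\{T<\infty\}$ we have $\rho_{U_i}(Z_{T_n})=0$ for $n\ge i$. By quasi-left continuity $Z_{T_n}\to Z_T$, and then (P2) gives $\rho_{U_i}(Z_T)=0$ for all $i$. Hence $Z_T\notin D$, and in particular $T\ge\tau_D$. If $T_n<t\wedge\tau_{D_1}$ for all $n$, then $Z_T\in\overline{D_1}$, which is impossible. This proves (i).

Since $\tau_{G\cap U_n}\uparrow\tau_G$, for non-negative $h\in L^2$ we have
\[
\cE_1(R^Gh-R^{G\cap U_n}h)=(h,R^Gh-R^{G\cap U_n}h)_{L^2}\to0.
\]
Thus $\bigcup_n\cF^{G\cap U_n}$ is dense in $\cF^G$. By truncation we find bounded $h_j\ge0$ in this union which converge to $|\psi|$ in $\cF$ and q.e. Let $\psi_j(z)$ be the nearest point to $\psi(z)$ in the closed ball of radius $h_j(z)$ about $0$. Then $\psi_j=c_j\psi$ with $0\le c_j\le1$, and
\[
|\psi_j-\psi|\le\big|h_j-|\psi|\big|,\qquad|\psi_j(z)-\psi_j(w)|\le|\psi(z)-\psi(w)|+|h_j(z)-h_j(w)|.
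\]
So $\psi_j\in\cF(\R^l)$ and $\cE(\psi_j)^{1/2}\le\cE(\psi)^{1/2}+\cE(h_j)^{1/2}$. Since $\cE(|\psi|)\le\cE(\psi)$, (ii) follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec3}
Let $u\colon E\to M$ be a Borel map and $X=u(Z)$. We begin with the definitions. The first is that of \cite{Oka24}.

\begin{dfn}
The map $u$ is quasi-harmonic on $D$ if the following holds for each $D_1\Subset D$ and q.e.\ starting point. The process $X^{\tau_{D_1}}$ is an $\R^d$-valued semimartingale, $X_{t-}\in M$ for finite $t\in(0,\tau_{D_1}]$, and $\int_0^{t\wedge\tau_{D_1}}\la V(X_{s-}),dX_s\ra$ is a local martingale for every smooth vector field $V$ on $M$.
\end{dfn}

The condition on $X_{t-}$ is automatic if $M$ is closed. The process $V(X_-)$ is locally bounded, and the columns of $\Pi$ are smooth vector fields. So the last condition says exactly that
\[
I_t=\int_0^t\Pi_{X_{s-}}\,dX_s,
\]
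stopped at $\tau_{D_1}$, is a local martingale.

We call a quasi-open set $G\subset D$ \emph{admissible} if $u=g$ q.e.\ on $G$ for some $g\in\cF(\R^d)$. For $\psi\in\cF^G(\R^d)$ put $\mu^c_{\la u,\psi\ra}=\mu^c_{\la g,\psi\ra}$. By (P1) this depends neither on $g$ nor on $G$. We say that $\cE(u,\psi)$ \emph{exists} if the jump integral in \eqref{BD} converges absolutely for the pair $(u,\psi)$, and we then define it by \eqref{BD}. The function $u-g$ vanishes q.e.\ on $G$, while $\psi$ vanishes q.e.\ off $G$. So the symmetry of $J$ gives
\begin{equation}\label{tail}
\cE(u,\psi)=\cE(g,\psi)-\int_{G\times E}\la\psi(z),(u-g)(w)\ra\,J(dzdw),
\end{equation}
and $\cE(u,\psi)$ exists if and only if the last integral converges absolutely. We call $\psi$ \emph{tangent} if $\Pi_u\psi=\psi$ q.e., and \emph{normal} if $\Pi_u\psi=0$ q.e.

\begin{dfn}\label{defweak}
The map $u$ solves the Euler--Lagrange equation on $G$ if $G$ is admissible and $\cE(u,\psi)$ exists and vanishes for every tangent $\psi\in\cF^G_b(\R^d)$. It is weakly harmonic on $D$ if it solves the equation on every $D_1\Subset D$. It is finely weakly harmonic on $D$ if it solves the equation on each member of some cover of $D$.
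\end{dfn}

A \emph{localization} of $u$ is a triple $(U,\phi,g)$ with the following properties:
\begin{itemize}
\item $U$ is quasi-open, $\phi\in\cF$, $0\le\phi\le1$, and $\phi=1$ on $U$;
\item $W=\{\phi>0\}$ is relatively compact in $D$, and $u(W)$ is relatively compact in $M$;
\item $g\in\cF_b(\R^d)$ and $g=u$ q.e.\ on $W$.
\end{itemize}
Any smooth function $F$ on $M$ agrees near $\overline{u(W)}$ with a compactly supported smooth function on $\R^d$. Hence multiplication by $F(u)$, and in particular by $\Pi_u$, preserves the bounded elements of $\cF^W$ and of $\cF^U$.

\begin{lem}\label{patch}
Let $G\subset D$ be a quasi-open set which has a cover $\{G_i\}$ by admissible sets. Then there are localizations $(U_n,\phi_n,g_n)$ such that $W_n=\{\phi_n>0\}\subset G$ and $\{U_n\}$ is an increasing cover of $G$. If $u$ solves the Euler--Lagrange equation on each $G_i$, then it does so on each $W_n$.
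\end{lem}
\begin{proof}
Intersect the $G_i$ with relatively compact open subsets of $D$ and with preimages of relatively compact open subsets of $M$. We may then assume that $G_i$ is relatively compact in $D$, that $u(G_i)$ is relatively compact in $M$, and that $u=g^{(i)}$ q.e.\ on $G_i$ with $g^{(i)}\in\cF_b(\R^d)$. Put $s_n=\sum_{i\le n}\rho_{G_i}$ and
\[
U_n=\{s_n>2/n\},\quad\phi_n=(ns_n-1)^+\wedge1,\quad\theta_{n,i}=\frac{\rho_{G_i}}{s_n\vee n^{-1}},\quad g_n=\sum_{i\le n}\theta_{n,i}\,g^{(i)}.
\]
Then $\theta_{n,i}\in\cF_b^{G_i}$ and $\sum_{i\le n}\theta_{n,i}=1$ on $W_n$. This gives the first assertion. For the second, write a test field $\psi$ on $W_n$ as $\sum_{i\le n}\theta_{n,i}\psi$.
\end{proof}

Fix a localization $(U,\phi,g)$. We have
\begin{equation}\label{Jfinite}
J\big(U\times(E_\Delta\setminus W)\big)\le\mu_{\la\phi\ra}(E)<\infty.
\end{equation}
For finite $s\in(0,\tau_U]$, (P2) gives $\phi(Z_{s-})=1$. Hence $Z_{s-}\in W$ and $X_{s-}=g(Z_{s-})=u(Z_{s-})\in M$. If the starting point is in $U$, then
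\begin{equation}\label{onejump}
X_{t\wedge\tau_U}=g(Z_{t\wedge\tau_U})+\sum_{0<s\le t\wedge\tau_U}(u-g)(Z_s).
\end{equation}
The sum has at most one non-zero term, which comes from a jump of $Z$ out of $W$ at time $\tau_U$. Under the condition
\begin{equation}\label{T0}
\int_{U\times E}\big|\Pi_{u(z)}(u-g)(w)\big|\,J(dzdw)<\infty
\end{equation}
we define a finite vector measure on $U$ by $\vartheta(dz)=\int_{w\in E}\Pi_{u(z)}(u-g)(w)\,J(dzdw)$.

\begin{lem}\label{tangential}
Suppose that $g$ has drift $\nu$ on $U$. Then $X^{\tau_U}$ is a semimartingale.
\begin{itemize}
\item[(i)] If \eqref{T0} holds, then $I_{t\wedge\tau_U}-A^{\Pi_u\nu+\vartheta}_{t\wedge\tau_U}$ is a local martingale.
\item[(ii)] If $I^{\tau_U}$ is a local martingale, then \eqref{T0} holds with $U$ replaced by each member of some cover of $U$.
\end{itemize}
\end{lem}
\begin{proof}
By \eqref{onejump}, $X^{\tau_U}$ is a semimartingale and
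\[
I_{t\wedge\tau_U}=\int_0^{t\wedge\tau_U}\Pi_{u(Z_{s-})}\,dg(Z_s)+\Sigma_t,\qquad\Sigma_t=\sum_{0<s\le t\wedge\tau_U}\Pi_{u(Z_{s-})}(u-g)(Z_s).
\]
The stochastic integral is the sum of a local martingale and $A^{\Pi_u\nu}$. Under \eqref{T0}, the L\'evy system formula shows that $\Sigma$ has compensator $A^\vartheta$. This proves (i).

In (ii), $\Sigma$ is a special semimartingale of finite variation, so its variation is locally integrable. The compensator of the variation,
\[
\int_0^{t\wedge\tau_U}\int_E\big|\Pi_{u(Z_s)}(u-g)(w)\big|\,N(Z_s,dw)\,dH_s,
\]
is therefore finite, and it is a PCAF of $Z^U$. Now apply the last assertion of (P4).
\end{proof}

The next lemma does not assume that $u$ is harmonic. It says that the constraint $u\in M$ alone forces the normal part of the Laplacian of $u$ to be a measure.

\begin{lem}\label{normal}
There is a finite vector measure $\kappa$ on $U$, charging no polar set, such that $\cE(g,\eta)=\int\la\eta,d\kappa\ra$ for every normal $\eta\in\cF_b^U(\R^d)$.
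\end{lem}
\begin{proof}
Let $L=\overline{u(W)}$. Choose a compactly supported smooth map $\pi\colon\R^d\to\R^d$ which agrees near $L$ with the nearest point projection onto $M$. Then $\pi(x)=x$ and $D\pi(x)=\Pi_x$ for $x\in L$. Since $g=\pi(g)$ q.e.\ on $W$, (P1) gives
\begin{equation}\label{tanmeas}
\mu^c_{\la g^j,h\ra}=\sum_i\partial_i\pi^j(g)\,\mu^c_{\la g^i,h\ra}\quad\text{on }W,\qquad h\in\cF.
\end{equation}
Since $\eta$ is normal, $\sum_j\partial_i\pi^j(g)\eta^j=0$ q.e.\ for each $i$. By \eqref{tanmeas} and the Leibniz and chain rules,
\[
\mu^c_{\la g,\eta\ra}=\sum_{i,j}\partial_i\pi^j(g)\,\mu^c_{\la g^i,\eta^j\ra}=-\sum_{i,j,l}\eta^j\,\partial_i\partial_l\pi^j(g)\,\mu^c_{\la g^i,g^l\ra}.
\]
So the strongly local part of $\cE(g,\eta)$ has the required form.

Taylor's formula for $\pi$ gives $|\Pi^\perp_x(x-y)|\le C|x-y|^2$ for $x,y\in L$. Together with \eqref{Jfinite} this yields
\[
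\int_{U\times E_\Delta}\big|\Pi^\perp_{u(z)}(g(z)-g(w))\big|\,J(dzdw)\le C\mu_{\la g\ra}(E)+2\|g\|_\infty\mu_{\la\phi\ra}(E)<\infty.
\]
We may therefore use the symmetry of $J$ to write the sum of the jump and killing parts of $\cE(g,\eta)$ as
\[
\int_{U\times E_\Delta}\big\la\eta(z),\Pi^\perp_{u(z)}(g(z)-g(w))\big\ra\,J(dzdw).
\]
This also has the required form.
\end{proof}

We state the two implications of Theorem \ref{main} separately.

\begin{thm}\label{direct}
If $u$ is finely weakly harmonic on $D$, then it is quasi-harmonic on $D$.
\end{thm}
\begin{thm}\label{converse}
If $u$ is quasi-harmonic on $D$, then it is finely weakly harmonic on $D$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{direct}]
Apply Lemma \ref{patch} with $G=D$, and let $(U,\phi,g)$ be one of the localizations $(U_n,\phi_n,g_n)$. Let $e_1,\dots,e_d$ be the standard basis. The fields $\phi\,\Pi_ue_j$ are bounded, tangent and in $\cF^W(\R^d)$, so $\cE(u,\phi\,\Pi_ue_j)$ exists for each $j$. This gives \eqref{T0}.

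Let $\varphi\in\cF^U_b(\R^d)$. We have $\cE(u,\Pi_u\varphi)=0$. By \eqref{tail} and Lemma \ref{normal},
\[
\cE(g,\varphi)=\cE(g,\Pi_u\varphi)+\cE(g,\Pi_u^\perp\varphi)=\int\la\varphi,d\vartheta\ra+\int\la\varphi,\Pi_u^\perp d\kappa\ra.
\]
By Lemma \ref{drift}(ii), $g$ has drift $\nu=-\vartheta-\Pi^\perp_u\kappa$ on $U$. Since $\Pi_u\nu+\vartheta=0$, Lemma \ref{tangential} shows that $X^{\tau_U}$ is a semimartingale and $I^{\tau_U}$ is a local martingale.

Let $D_1\Subset D$. Put $T_n=\tau_{U_n}$ if $\tau_{U_n}<\tau_{D_1}$, and $T_n=\infty$ otherwise. By Lemma \ref{exhaust}(i), $T_n\uparrow\infty$. Since $T_n\wedge\tau_{D_1}=\tau_{U_n}\wedge\tau_{D_1}$, the process $X^{\tau_{D_1}}$ is a semimartingale, its left limits up to $\tau_{D_1}$ lie in $M$, and $I^{\tau_{D_1}}$ is a local martingale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
We first produce admissible sets. For q.e.\ $z\in D$ the process $X$ is right continuous at time $0$ under $\Prob_z$. So $u$ is finely continuous q.e.\ on $D$.

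Fix $D_1\Subset D$ and $r\in\mathbb{N}$. Choose a smooth function $\chi$ on $\R$ with $\chi(0)=0$ and $\chi=1$ on $[1/r,\infty)$. Choose a compactly supported smooth map $F\colon\R^d\to\R^d$ with $F(x)=x$ for $|x|\le r$. Put
\[
f=\chi(\rho_{D_1})F(u),\qquad O=\{\rho_{D_1}>1/r,\ |u|<r\}.
\]
Then $f=u$ on the quasi-open set $O$. Countably many of the sets $O$ cover $D$, so it suffices to solve the Euler--Lagrange equation on the members of a cover of $O$.

The function $f$ is bounded, vanishes off $D_1$, and is quasi-continuous by (P2). Since $\rho_{D_1}$ is $1$-excessive for $Z^{D_1}$, It\^o's formula shows that $f(Z_t^{D_1})=f(Z_{t\wedge\tau_{D_1}})$ is a semimartingale. By (P2) and quasi-left continuity it has no jumps at predictable times. Hence the predictable part $B$ of its canonical decomposition is continuous. By (P5), $B$ is a continuous additive functional of $Z^{D_1}$ of finite variation. Here it does not matter whether we use the filtration of $Z$ or that of $Z^{D_1}$, because $Z^{D_1}$ is Markov with respect to both.

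Apply (P4) to the total variation of $B$. We obtain a cover of $O$ by sets $G$ on each of which $f$ has a drift. By Lemma \ref{drift}(i), each $G$ has a cover by admissible sets. By Lemma \ref{patch}, it has a cover by sets $U$ belonging to localizations $(U,\phi,g)$ with $W\subset G$.

Fix such a localization. The bounded function $g-f$ vanishes q.e.\ on $W$. So, for starting points in $U$, the process $(g-f)(Z_{t\wedge\tau_U})$ consists of at most one jump, made when $Z$ jumps out of $W$. By \eqref{Jfinite} and the L\'evy system formula, $g-f$ has a drift on $U$. Hence $g$ has a drift $\nu$ on $U$.

Since $U\subset D_1$, the process $I^{\tau_U}$ is a local martingale. By Lemma \ref{tangential}(ii) we may pass to a cover of $U$ and assume \eqref{T0}. By Lemma \ref{tangential}(i), $A^{\Pi_u\nu+\vartheta}$ is then a continuous local martingale of finite variation. It vanishes, and so $\Pi_u\nu+\vartheta=0$. Let $\psi\in\cF^U_b(\R^d)$ be tangent. By \eqref{T0}, $\cE(u,\psi)$ exists. By \eqref{tail} and Lemma \ref{drift}(ii),
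\[
\cE(u,\psi)=-\int\la\psi,d\nu\ra-\int\la\psi,d\vartheta\ra=-\int\la\psi,d(\Pi_u\nu+\vartheta)\ra=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only the last assertion remains. By Lemma \ref{patch}, $u$ solves the Euler--Lagrange equation on the members of an increasing cover $\{U_n\}$ of $D$. Let $G$ and $\psi$ be as in the statement, with $u=g$ q.e.\ on $G$. Take $\psi_j=c_j\psi$ from Lemma \ref{exhaust}(ii). These fields are bounded and tangent, so $\cE(u,\psi_j)=0$. Now let $j\to\infty$ in \eqref{tail}. The first term converges by weak convergence. The second converges by dominated convergence, since $0\le c_j\le1$. Thus $\cE(u,\psi)=0$.
\end{proof}

\begin{cor}\label{classical}
Every weakly harmonic map is quasi-harmonic. Conversely, let $u\in\cF^D_{loc}(\R^d)$ be quasi-harmonic on $D$, and suppose that
\begin{equation}\label{T}
\int_{D_1\times(E\setminus D_2)}\big|\Pi_{u(z)}(u(w)-u(z))\big|\,J(dzdw)<\infty\quad\text{whenever }D_1\Subset D_2\Subset D.
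\end{equation}
Then $u$ is weakly harmonic on $D$. Condition \eqref{T} holds if $u$ is bounded.
\end{cor}
\begin{proof}
The first assertion is part of Theorem \ref{direct}. A quasi-harmonic map is finely continuous q.e.\ on $D$, so under our hypothesis every $D_2\Subset D$ is admissible. Let $\psi\in\cF_b^{D_1}(\R^d)$ be tangent. The jump integral in $\cE(u,\psi)$ converges absolutely on $D_2\times D_2$ by the Cauchy--Schwarz inequality, and elsewhere by \eqref{T}. So Theorem \ref{main} applies. The last assertion follows from $J(D_1\times(E_\Delta\setminus D_2))<\infty$.
\end{proof}

\begin{rem}
Let $\mathcal{C}_D$ be the set of functions in a special standard core with support in $D$. In \cite{Oka26} the test fields are $\Pi_u\varphi$ with $\varphi\in\mathcal{C}_D(\R^d)$. Under the hypotheses of that paper this gives the same notion as Definition \ref{defweak}. Indeed, approximate $\psi\in\cF_b^{D_1}(\R^d)$ boundedly, q.e.\ and weakly in $\cF$ by $\varphi_j\in\mathcal{C}_{D_1}(\R^d)$, and pass to the limit in \eqref{tail} with $\Pi_u\varphi_j$.

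The tangent fields which themselves lie in $\mathcal{C}_D(\R^d)$, used in the arXiv version of \cite{Oka24}, can be too few. Take $f\in H^1(\R^3)$ essentially unbounded on every ball, and $u=(\cos f,\sin f)$. The essential range of $u$ on every ball is the whole circle, so the only continuous tangent field is $0$. But $u$ is not quasi-harmonic for Brownian motion. Otherwise Theorem \ref{main}, applied to $\psi=\varphi\cdot(-\sin f,\cos f)$ with $\varphi\in C_0^\infty(\R^3)$, would show that $f$ is harmonic.
\end{rem}

\section{Finite energy of quasi-harmonic maps}\label{sec4}
Let $u$ be bounded and quasi-harmonic on $D$, and let $(U_n,\phi_n,g_n)$ be the localizations in the proof of Theorem \ref{direct}. By (P1) there is a measure $\mu^c_{\la u\ra}$ on $D$ which charges no polar set and equals $\mu^c_{\la g\ra}$ on every admissible set where $u=g$. Define $\mu_{\la u\ra}$ on $D$ by \eqref{enmeas}. It is finite on each $U_n$ by \eqref{Jfinite}, so it is a smooth measure on $D$.

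\begin{lem}\label{energy}
Let $u$ be bounded and quasi-harmonic on $D$.
\begin{itemize}
\item[(i)] For $D_1\Subset D$, the compensator of $[X,X]^{\tau_{D_1}}$ is the PCAF of $Z^{D_1}$ whose Revuz measure is the restriction of $\mu_{\la u\ra}$ to $D_1$.
\item[(ii)] We have $u\in\cF^D_{loc}(\R^d)$ if and only if $\mu_{\la u\ra}$ is finite on compact subsets of $D$.
\end{itemize}
\end{lem}
\begin{proof}
Let $(U,\phi,g)$ be one of the localizations. We saw that $g$ has a drift $\nu$ on $U$. By Lemma \ref{drift}(ii) and the last identity in (P1), $|g|^2$ has drift $2\la g,\nu\ra+\mu_{\la g\ra}$ on $U$. By It\^o's formula, the quadratic variation of $g(Z)^{\tau_U}$ has a compensator with Revuz measure $\mu_{\la g\ra}$ on $U$. By \eqref{onejump}, passing from $g(Z)^{\tau_U}$ to $X^{\tau_U}$ changes only one jump. The L\'evy system formula shows that this replaces $\mu_{\la g\ra}$ by $\mu_{\la u\ra}$. Now (i) follows from Lemma \ref{exhaust}(i).

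If $u=g\in\cF(\R^d)$ q.e.\ on $D_2$ and $D_1\Subset D_2\Subset D$, then
\[
\mu_{\la u\ra}(D_1)\le\mu_{\la g\ra}(E)+4\|u\|_\infty^2J\big(D_1\times(E_\Delta\setminus D_2)\big)<\infty.
\]
For the converse, let $\varphi\in\cF_b^{U_n}$. Then $\varphi u=\varphi g_n\in\cF^D(\R^d)$. The Leibniz rule and the identity
\[
\varphi(z)u(z)-\varphi(w)u(w)=\varphi(z)(u(z)-u(w))+(\varphi(z)-\varphi(w))u(w)
\]
give
\begin{equation}\label{product}
\cE(\varphi u)\le\mu_{\la\varphi u\ra}(E)\le2\int\varphi^2\,d\mu_{\la u\ra}+4\|u\|_\infty^2\cE(\varphi).
\end{equation}
Now take $\varphi\in\cF\cap C_0(D)$ with $\varphi=1$ on $D_1$, and let $\varphi_j$ be its approximations from Lemma \ref{exhaust}(ii). Since $|\varphi_j|\le|\varphi|$, the sequence $\varphi_ju$ is bounded in $\cF^D(\R^d)$ by \eqref{product}. It converges to $\varphi u$ in $L^2$, so $\varphi u\in\cF^D(\R^d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{moment}]
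By Corollary \ref{classical} we may assume that $u$ is quasi-harmonic. By that corollary and Lemma \ref{energy}(ii), $u$ is then weakly harmonic if and only if $\mu_{\la u\ra}$ is finite on compact subsets of $D$. By Lemma \ref{energy}(i) and (P4), the expectation in \eqref{H2} equals
\[
\int_{D_1}R^{D_1}\mu_{\la u\ra}\,d\nu=\int_{D_1}R^{D_1}\nu\,d\mu_{\la u\ra}.
\]
This is finite if $\mu_{\la u\ra}(D_1)<\infty$. Conversely, let $L\subset D_1$ be compact, and let $\nu$ be its $1$-equilibrium measure for the regular form $(\cE,\cF^{D_1})$. Then $\nu\in S_{00}(D_1)$ and $R^{D_1}\nu=1$ q.e.\ on $L$. So \eqref{H2} gives $\mu_{\la u\ra}(L)<\infty$.
\end{proof}

\begin{cor}\label{stable}
Let $Z$ be Brownian motion or a rotationally symmetric $\alpha$-stable process on $\R^n$, and let $u$ be a bounded Borel map. Then $u$ is weakly harmonic on $D$ if and only if it is quasi-harmonic on $D$ and, for every ball $B\Subset D$, $\Ex_z\big[[X,X]_{\tau_B}\big]<\infty$ for a.e.\ $z\in B$.
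\end{cor}
\begin{proof}
Let $u$ be quasi-harmonic. By Lemma \ref{energy}(i), the expectation equals $\int_BG_B(z,w)\,\mu_{\la u\ra}(dw)$ for a.e.\ $z$, where $G_B$ is the Green function. The function $w\mapsto\int_BG_B(z,w)\,dz$ is bounded, and $G_B$ has a positive lower bound on each compact subset of $B\times B$. So the condition holds if and only if $\mu_{\la u\ra}$ is finite on compact subsets of $D$.
\end{proof}

\begin{ex}\label{sharp}
No moment of order $p\in(0,1)$ suffices in Corollary \ref{stable}. Let $Z$ be Brownian motion in $\mathbb{C}$, and let $M=\mathbb{S}^2$ be the Riemann sphere. Put
\[
r_j=e^{-2^j},\qquad\Phi(w)=\prod_{j\ge1}(1-r_jw),\qquad u(z)=\Phi(1/z).
\]
The map $u$ is smooth and harmonic off the polar set $\{0\}$. So it is quasi-harmonic on $\mathbb{C}$ by Theorem \ref{direct}. Its energy is proportional to the area of its image counted with multiplicity. This is infinite near the essential singularity $0$, so $u$ is not weakly harmonic.

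We have $\log\max_{|w|=R}|\Phi|=O(\log R\log\log R)$. Let $a(R)$ be the spherical area of the image of $\{|w|<R\}$ under $\Phi$, counted with multiplicity. The Ahlfors--Shimizu formula gives
\[
a(R)\log R\le\int_R^{R^2}a(t)\,\frac{dt}{t}=O(\log R\log\log R).
\]
Hence the energy of $u$ on $\{|z|>r_j\}$ is $O(j)$.

Fix a disc $B$ centered at $0$ and $z\in B\setminus\{0\}$. Let $Y_j$ be the part of $[X,X]_{\tau_B}$ accumulated while $r_{j+1}<|Z|\le r_j$. As $j\to\infty$ we have $\Ex_z[Y_j]=O(j)$, because $G_B(z,\cdot)$ is bounded near $0$. Also $\Prob_z(Y_j>0)=O(1/\log(1/r_j))=O(2^{-j})$. By H\"older's inequality, $\Ex_z[Y_j^p]=O(j^p2^{-(1-p)j})$, which is summable. Since $|\nabla u|$ is bounded away from $0$, we conclude that $\Ex_z\big[[X,X]^p_{\tau_B}\big]<\infty$ for all $p\in(0,1)$.
\end{ex}

\section{Targets for which finite energy is automatic}\label{sec5}
We first prove that monotonicity is sufficient.

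\begin{proof}[Proof of Theorem \ref{dich}: (i) implies (ii), (iii) and (iv)]
Let $V$ satisfy \eqref{mono}, and put $a=\max_K|x|$ and $b=\max_K|V|$. Let $u\colon E\to K$ be quasi-harmonic on $D$, and let $U_n$ be as in Section \ref{sec4}. For $\varphi\in\cF_b^{U_n}$ we test the equation with the tangent field $\psi=\varphi^2V(u)$.

By \eqref{mono}, $\la dV_x(v),v\ra\ge|v|^2$ for $x\in K$ and $v\in T_xM$. By \eqref{tanmeas}, the non-negative definite matrix $(\mu^c_{\la u^i,u^j\ra})_{i,j}$ has a density whose range lies in $T_uM$. The chain rule therefore gives $\mu^c_{\la u,V(u)\ra}\ge\mu^c_{\la u\ra}$ on $U_n$. By the Leibniz rule and the Cauchy--Schwarz inequality,
\[
\mu^c_{\la u,\psi\ra}\ge\tfrac12\varphi^2\mu^c_{\la u\ra}-2b^2\mu^c_{\la\varphi\ra}.
\]

For the jump part, suppose by symmetry that $|\varphi(z)|\ge|\varphi(w)|$, and write
\[
\psi(z)-\psi(w)=\varphi(z)^2\big(V(u(z))-V(u(w))\big)+\big(\varphi(z)^2-\varphi(w)^2\big)V(u(w)).
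\]
Then \eqref{mono} gives
\begin{align*}
\la u(z)-u(w),\psi(z)-\psi(w)\ra&\ge\varphi(z)^2|u(z)-u(w)|^2-2b|\varphi(z)||\varphi(z)-\varphi(w)||u(z)-u(w)|\\
&\ge\tfrac14\big(\varphi(z)^2+\varphi(w)^2\big)|u(z)-u(w)|^2-2b^2|\varphi(z)-\varphi(w)|^2.
\end{align*}
For the killing part we use $\la u,\psi\ra\ge-ab\varphi^2$ and $|u|\le a$. Inserting these bounds into $\cE(u,\psi)=0$, we obtain
\[
\int\varphi^2\,d\mu_{\la u\ra}\le(a^2+4ab+8b^2)\,\cE(\varphi).
\]
By \eqref{product}, $\cE(\varphi u)\le C\cE(\varphi)$ with $C$ depending only on $a$ and $b$. By Lemma \ref{exhaust}(ii) and lower semicontinuity, this extends to all $\varphi\in\cF^D$ with $4C$ in place of $C$. This is (iii).

Statement (iii) gives $u\in\cF^D_{loc}(\R^d)$, so it implies (ii) by Corollary \ref{classical}. It also implies (iv). Indeed, by recurrence there are $\varphi_j\in\cF$ with $\varphi_j\to1$ a.e.\ and $\cE(\varphi_j)\to0$. Then $\varphi_ju\to u$ a.e.\ and $\cE(\varphi_ju)\to0$. So $u$ lies in the extended Dirichlet space and has zero energy. For an irreducible recurrent form such a function is constant \cite[Section 5.2]{CF}.
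\end{proof}

For the converse we build a Dirichlet form out of the failure of \eqref{mono}.

\begin{lem}\label{obstruction}
Suppose that $K$ is not monotone. Then there are a probability measure $\sigma$ with support $S\subset K$ and an irreducible recurrent regular Dirichlet form $\cA$ on $L^2(S;\sigma)$ with the following properties.
\begin{itemize}
\item[(i)] The restrictions of smooth functions on $M$ form a core, and $|\cA(f,h)|\le C_f\int|h|\,d\sigma$ for smooth $f$ and $h$. Here $C_f$ is bounded by a multiple of the $C^2$ norm of $f$ on a fixed neighborhood of $K$.
\item[(ii)] The inclusion $\iota\colon S\to M$ satisfies $\cA(\iota,\iota)=1$. There is a bounded Borel map $\ell\colon S\to\R^d$ with $\Pi_x\ell(x)=0$ such that $\cA(\iota,h)=\int\la\ell,h\ra\,d\sigma$ for all $\R^d$-valued $h$ in the domain of $\cA$.
\end{itemize}
\end{lem}
\begin{proof}
Consider the compact space
\[
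\widehat K=\big\{(x,y,v)\in K\times K\times\mathbb{S}^{d-1}\ \big|\ y-x=|y-x|v,\ \text{and }v\in T_xM\text{ if }x=y\big\}.
\]
For a smooth scalar or vector-valued function $f$ on $M$, define a continuous function on $\widehat K$ by
\[
\delta f(x,y,v)=\frac{f(y)-f(x)}{|y-x|}\quad(x\ne y),\qquad\delta f(x,x,v)=df_x(v).
\]
For a smooth vector field $V$ put $q_V=\la\delta V,v\ra$. If $q_V>0$ on $\widehat K$, then by compactness the same holds with $K$ replaced by a compact neighborhood, and a multiple of $V$ satisfies \eqref{mono}. So the linear space of all $q_V$ misses the open cone of strictly positive functions in $C(\widehat K)$. By the Hahn--Banach theorem there is a probability measure $\lambda$ on $\widehat K$ with
\begin{equation}\label{stationary}
\int q_V\,d\lambda=0\quad\text{for every smooth vector field }V.
\end{equation}
Each $q_V$ is invariant under the flip $(x,y,v)\mapsto(y,x,-v)$. Hence the flip-invariant probability measures satisfying \eqref{stationary} form a non-empty compact convex set. We take $\lambda$ to be an extreme point of this set. Let $\sigma$ be the law of $x$ under $\lambda$, which is also the law of $y$. Put
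\[
\cA(f,h)=\int\delta f\,\delta h\,d\lambda,\qquad f,h\in C^\infty(M).
\]

For $x,y\in K$, both $\la\nabla f(x),y-x\ra$ and $\la\nabla f(y),y-x\ra$ equal $f(y)-f(x)+O(|x-y|^2)$. It follows that
\[
|q_{h\nabla f}-\delta f\,\delta h|\le\tfrac12C_f\big(|h(x)|+|h(y)|\big)
\]
when $x\ne y$. When $x=y$ the difference is $h\,\mathrm{Hess}f(v,v)$, and the same bound holds. Integrating and using \eqref{stationary}, we get the estimate in (i). This estimate shows that $\cA$ is well defined on $\sigma$-equivalence classes and is closable in $L^2(\sigma)$. The form is Markovian, because $|\delta(\beta\circ f)|\le|\delta f|$ for smooth $\beta$ with $|\beta'|\le1$. So its closure is a regular Dirichlet form \cite[Theorem 3.1.1]{FOT}. It is recurrent since $\cA(1,1)=0$.

Since $\delta\iota=v$, we have $\cA(\iota,\iota)=1$. By (i), $\cA(\iota,\cdot)$ is represented by a bounded function $\ell$. For smooth $h\colon M\to\R^d$, \eqref{stationary} gives $\int\la\Pi\ell,h\ra\,d\sigma=\cA(\iota,\Pi h)=0$. So $\ell$ is normal $\sigma$-a.e., which proves (ii).

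Finally let $B\subset S$ be an invariant Borel set. Then $\mathbf{1}_B$ lies in the domain and has zero energy \cite[Theorem 1.6.1]{FOT}. Take smooth $h_j$ with $h_j\to\mathbf{1}_B$ in $L^2(\sigma)$ and $\delta h_j\to0$ in $L^2(\lambda)$. Then $\mathbf{1}_B(x)=\mathbf{1}_B(y)$ $\lambda$-a.e., and
\[
0=\int q_{h_jV}\,d\lambda=\int\big(h_j(x)q_V+\delta h_j\,\la V(y),v\ra\big)\,d\lambda\longrightarrow\int\mathbf{1}_B(x)q_V\,d\lambda.
\]
So $\mathbf{1}_B(x)\lambda$ and $\mathbf{1}_{S\setminus B}(x)\lambda$ are flip-invariant and satisfy \eqref{stationary}. Since $\lambda$ is extreme, $\sigma(B)\in\{0,1\}$. Thus $\cA$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}: each of (ii), (iii) and (iv) implies (i)]
Suppose that $K$ is not monotone. By Lemma \ref{obstruction}(ii), $\iota$ is a non-constant weakly harmonic map for the irreducible recurrent form $\cA$. So (iv) fails. Since (iii) implies (ii), it remains to show that (ii) fails. We imitate the map $z/|z|$ on a cone over $S$.

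Let $E$ be $S\times[0,\infty)$ with $S\times\{0\}$ collapsed to a point $o$, and let $m=\sigma(dx)\,r\,dr$. Let $\mathcal{C}$ consist of the restrictions of smooth functions on $M\times[0,\infty)$ which are constant for small $r$ and vanish for large $r$. On $\mathcal{C}$ put
\[
\cE(f,h)=\int_E\partial_rf\,\partial_rh\,dm+\int_0^\infty\cA\big(f(\cdot,r),h(\cdot,r)\big)\,\frac{dr}{r}.
\]
Integration by parts in $r$ and Lemma \ref{obstruction}(i) give $|\cE(f,h)|\le C'_f\|h\|_{L^2(m)}$. As before, the form is closable and Markovian, and its closure $(\cE,\cF)$ is a regular Dirichlet form. Radial functions have the same energy as in the plane, up to a constant factor. So $\{o\}$ is polar. Radial functions with disjoint supports are $\cE$-orthogonal, so $J$ is carried by pairs of points with the same $r$.

Define $u(x,r)=x$ for $r>0$, and let $u(o)$ be any point of $K$. The sets $G_n=\{1/n<r<n\}$ form a cover of $E$. Choose $\chi\in C_0^\infty(0,\infty)$ with $\chi=1$ on $[1/n,n]$, and put $g=\chi(r)x\in\mathcal{C}(\R^d)$. Then $u=g$ on $G_n$. For $\psi\in\mathcal{C}(\R^d)$, and hence for all $\psi\in\cF(\R^d)$,
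\[
\cE(g,\psi)=\int_E\big\la-(\chi''+r^{-1}\chi')x+r^{-2}\chi\,\ell(x),\ \psi\big\ra\,dm.
\]
On $G_n$ the vector paired with $\psi$ is $r^{-2}\ell(x)$, which is normal. For $\psi\in\cF^{G_n}(\R^d)$ the integrand in \eqref{tail} vanishes $J$-a.e., because jumps preserve $r$. Hence $u$ solves the Euler--Lagrange equation on each $G_n$. By Theorem \ref{direct}, $u$ is quasi-harmonic on $E$.

Suppose that $u=g$ a.e.\ on $\{r<1\}$ for some $g\in\cF(\R^d)$, which we may take to be bounded. Using logarithmic cutoffs, choose $\chi_j\in C_0^\infty(0,1)$ with $0\le\chi_j\le1$, $\chi_j\to1$ on $(0,1/2]$, and $\sup_j\int(\chi_j')^2r\,dr<\infty$. The products $\chi_jg$ then have bounded energy. But $\chi_jg=\chi_ju\in\mathcal{C}(\R^d)$, and
\[
\cE(\chi_ju)\ge\cA(\iota,\iota)\int_0^1\chi_j(r)^2\,\frac{dr}{r}\longrightarrow\infty.
\]
This contradiction shows that $u\notin\cF^E_{loc}(\R^d)$. So (ii) fails.
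\end{proof}

\begin{cor}\label{geom}
\begin{itemize}
\item[(i)] If $M$ is compact, then $K=M$ is not monotone. Hence, for some regular Dirichlet form, there is a quasi-harmonic map into $M$ which is not in the local Dirichlet space.
\item[(ii)] If $M$ is closed in $\R^d$ and has reach at least $\varrho>0$, then every non-empty compact $K\subset M$ contained in an open Euclidean ball of radius $\varrho$ is monotone.
\item[(iii)] A non-empty compact set $K\subset M=\mathbb{S}^{d-1}$ is monotone if and only if it lies in an open hemisphere.
\end{itemize}
\end{cor}
\begin{proof}
(i) If $x,y\in M$ are at maximal Euclidean distance, then $x-y$ is normal to $M$ at both points. So the left-hand side of \eqref{mono} vanishes.

(ii) By \cite[Theorem 4.18]{Fed}, $|\Pi_x^\perp(y-x)|\le|x-y|^2/(2\varrho)$ for $x,y\in M$. Let $K\subset\{|x-p|<r\}$ with $r<\varrho$, and put $V(x)=\Pi_x(x-p)$. For $x,y\in M$ in this ball,
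\[
\la V(x)-V(y),x-y\ra=|x-y|^2-\la x-p,\Pi^\perp_x(x-y)\ra+\la y-p,\Pi_y^\perp(x-y)\ra\ge\Big(1-\frac r\varrho\Big)|x-y|^2.
\]

(iii) The sphere has reach $1$. If $\la x,e\ra\ge c>0$ on $K$ for a unit vector $e$, then $|x-ce|^2\le1-c^2$ on $K$, and (ii) applies. If $K$ lies in no open hemisphere, then $0=\sum_it_ix_i$ is a convex combination of distinct points of $K$ with positive weights. For every tangent field $V$,
\[
\sum_{i,j}t_it_j\la V(x_i)-V(x_j),x_i-x_j\ra=-2\Big\la\sum_it_iV(x_i),\sum_jt_jx_j\Big\ra=0.
\]
So \eqref{mono} fails.
\end{proof}

\begin{rem}
Theorem \ref{dich} remains true if (ii)--(iv) are restricted to strongly local forms and (i) is replaced by the existence of $V$ with $\la\nabla_vV,v\ra>0$ for all $x\in K$ and $0\ne v\in T_xM$. Only this inequality was used for the strongly local part of the energy estimate. In Lemma \ref{obstruction} one replaces $\widehat K$ by its diagonal part $\{x=y\}$. Then $\lambda$ is a stationary $1$-varifold, and both forms constructed above are strongly local.

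The two criteria differ. By \cite{JXY}, every compact subset of the complement of a closed half-equator in a sphere carries a strictly convex function, whose gradient is such a field $V$. By Corollary \ref{geom}(iii), such a set satisfies (ii)--(iv) for all non-local forms only if it lies in an open hemisphere.
\end{rem}

\end{document}
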